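\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rev}{\mathrm{Rev}}

\title{Auctioning Multiple Goods with Partial Priors:\\ A General Separation Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A designer sells several goods to several bidders whose private values may be correlated. She knows something about how the bidders' values for each good are distributed, and nothing about how values for different goods depend on one another. Her knowledge can be any closed convex restriction, such as bounds, moments, individual distributions, or the entire joint distribution across bidders. I prove that \textit{separate auctions}, one for each good, come arbitrarily close to the minimax regret and to the maxmin revenue among all mechanisms that secure participation. This extends the separation theorem of Carroll (2017) from one buyer to any number of correlated bidders, and it confirms a conjecture of Zhang (2022) for this class of knowledge. The worst case ranges over priors, additional information and equilibria. Under a mild condition the additional information can be dropped, because dependence across goods can encode it. Separation also holds in general finite quasilinear problems with interdependent values.
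\end{abstract}

\section{Introduction}

A seller who knows the joint distribution of values should rarely sell her goods one at a time, whether she faces one buyer \citep{mmw} or several \citep{kstz}. Yet goods are routinely auctioned one at a time. For a single buyer, \citet{carroll} gives an explanation: separate sales are worst-case optimal for a seller who knows the distribution of each value but not their correlation. For several bidders, \citet{zhang} shows that separate second-price auctions with random reserves minimize worst-case regret when the designer knows only upper bounds on values. He regards this assumption as extreme, and he conjectures that separation survives under many other forms of knowledge.

In this paper, I prove that separation survives under \textit{every} closed convex form of knowledge that is silent about dependence across goods. The designer may know the means of some values and the variances of others. She may know the expected total surplus, or the distribution of each individual value. She may know, for each good, the exact joint distribution of the bidders' values. The bidders may be asymmetric and arbitrarily correlated. Each good may also be replaced by a category of goods that are complements or substitutes for one another. As in \citet{zhang}, the designer can use any mechanism in which each bidder has a message that protects him from losses.

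The existing arguments do not reach these cases. In Zhang's worst case, only one bidder wants each good and the bidders are independent. A better informed designer may know that bidders compete and that their values are correlated. She then has instruments with no counterpart in Carroll's problem. She can make bidders bet on one another's reports \citep{cm}, and she can use reports about one good to check reports about another. The theorem says that none of these links between goods improves her guarantee.

The main result has two parts. Theorem \ref{t1} allows bidders to have information beyond their own values. For any $\varepsilon>0$, it gives finite separate auctions that come within $\varepsilon$ of the minimax regret in all equilibria. It also gives an environment in which no mechanism improves on the minimax regret by more than $\varepsilon$, even if the designer knows the environment and picks the equilibrium. Theorem \ref{t2} obtains the same conclusion when bidders observe nothing but their own values. It requires a condition that holds for known positive continuous densities, for known atomless individual distributions, and for nondegenerate moment restrictions.

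Three ideas drive the proof. First, the worst case for a single good can be described by \textit{clocks}. Each bidder has a random sequence of values, and an independent clock determines how far along the sequence he has advanced. The sequences may be correlated across bidders in complicated ways, but the distribution of the clocks is the same in every problem. Second, nature can therefore give each bidder \textit{one clock for all goods}, while drawing the sequences for different goods independently. A bidder can always pretend that his clock stopped one step earlier. This single deviation bounds revenue by a sum of virtual surpluses, and given the clocks, the other goods are pure noise in the virtual surplus of any one good. Third, nature can \textit{hide information in the dependence across goods}. It writes a bidder's signal as the sum of a low-order digit of his first value and a low-order digit of his second. The bidder can read the signal, but it leaves no trace in the distribution of either good.

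The theorem reduces the multiple-good problem to single-good problems. It does not solve those in closed form, and the general auctions that I construct are not simple. However, whenever simple auctions solve the single-good problems, running them side by side solves the multiple-good problem. This yields, for example, the optimality of separate Myerson auctions when the bidders' values for each good are independent with known distributions.

After the related work, Section \ref{model} sets up the model and Section \ref{method} explains the method. Section \ref{main} states and proves the main result. Section \ref{special} treats special cases, Section \ref{disc} discusses the scope of the result, and Section \ref{concl} concludes. The Appendix covers interdependent values and general outcomes.

\subsection{Related Work}

The closest papers are \citet{carroll} and \citet{zhang}. Carroll builds a worst-case distribution for one agent from a Markov process whose components move independently and are reset together. My common clock descends from that construction. The new difficulty is that correlated bidders hold beliefs about one another, so the construction cannot be carried out bidder by bidder. Zhang, following \citet{bs} and \citet{kkr}, allows many bidders but only knowledge of upper bounds. Other separation theorems concern a single agent: \citet{gl} add a budget constraint, \citet{cz} use moment conditions on categories of goods, and \citet{zz} allow ambiguity within each component. To my knowledge, no general separation theorem was available for correlated bidders.

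My tools come from the work of \citet{bd21,bd24,bddual} on informationally robust design. I take from them the method of bounding revenue in all equilibria by a weighted sum of local deviations, the use of independent censored geometric signals, and the comparison of the two bounds by a shift of one step. The Appendix uses their dual reduction of a mechanism, which builds on \citet{m97}. Here these tools are adapted to bidders who know their own values. The contribution is the separation across goods and the removal of additional information. I also use the description of equilibrium outcomes by obedience constraints from \citet{bm}.

Finally, \citet{bctyz} identify forms of knowledge under which a second-price auction, with or without a random reserve, is robustly optimal among all mechanisms for one good. Corollary \ref{c1} carries such results over to many goods.

\section{Model}\label{model}

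A designer sells finitely many indivisible goods to risk-neutral bidders $i\in\{1,\dots,I\}$. The goods are divided into \textit{categories} $j\in\{1,\dots,J\}$. Values are private, additive across categories, and arbitrary within a category. The leading case, which is the setting of \citet{zhang}, has one good in each category.

Let $\mathcal B^j$ be the set of nonempty bundles in category $j$. Bidder $i$'s values for them form a vector $v_i^j\in V_i^j\subseteq[0,1]^{\mathcal B^j}$, where $V_i^j$ is a product of nondegenerate compact intervals with lowest point $\underline v_i^j$. Write $V^j=\times_iV_i^j$, $V_i=\times_jV_i^j$ and $V=\times_iV_i$. Distances between values are in the sup norm. In a random allocation $q^j$ of category $j$, $q_i^j(B)$ is the probability that bidder $i$ receives exactly the bundle $B$. The set $X^j$ of feasible $q^j$ is a polytope. It contains $0$, since the designer may keep the goods. Note that $0\le v_i^j\cdot q_i^j\le 1$.

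The designer's \textit{knowledge} is a nonempty, convex and weakly closed set
\[
\C\subseteq\Delta(V^1)\times\dots\times\Delta(V^J).
\]
A prior $\pi\in\Delta(V)$ is \textit{consistent} if its marginals $(\pi^1,\dots,\pi^J)$ belong to $\C$. Each $\pi^j$ is a joint distribution across bidders. Three examples will recur.
\begin{enumerate}
\item[(a)] \textit{Known distribution for each category.} The set $\C$ is a single point.
\item[(b)] \textit{Known individual distributions.} Each $v_i^j$ has a given distribution $F_i^j$.
\item[(c)] \textit{Moments.} The restriction is $\sum_j\int f^j\,d\pi^j\in Z$, where $f^j:V^j\to\mathbb R^n$ is continuous and $Z$ is closed and convex. The case $n=0$ is knowledge of bounds alone.
\end{enumerate}

An \textit{environment} consists of Polish signal spaces $S_i$ and a common prior on $V\times S$, where $S=\times_iS_i$. Bidder $i$ observes $(v_i,s_i)$. The environment is consistent if its marginal on $V$ is consistent. It is \textit{plain} if every $S_i$ is a singleton. Plain environments are those of the main text of \citet{zhang}, and general ones are those of his appendix.

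A \textit{mechanism} $\M$ has measurable message spaces $M_i$ and measurable rules $q^j:M\to X^j$ and $t_i:M\to\mathbb R$, where $M=\times_iM_i$. Bidder $i$'s payoff is $U_i(v_i,m)=\sum_jv_i^j\cdot q_i^j(m)-t_i(m)$. Every mechanism must satisfy \textit{participation security}: each bidder has a message $0$ with
\[
U_i(v_i,(0,m_{-i}))\ge0\quad\text{for all }v_i\text{ and }m_{-i}.\tag{PS}\label{ps}
\]
A mechanism is \textit{separate} if $M_i=\times_jM_i^j$, the allocation $q^j$ depends only on $m^j$, the payment is $t_i(m)=\sum_jt_i^j(m^j)$, and each component satisfies \eqref{ps}. It is \textit{finite} if $M$ is finite. It is \textit{continuous} if the $M_i$ are compact metric spaces and its rules are continuous.

An \textit{equilibrium} is a profile of measurable strategies $\sigma_i:V_i\times S_i\to\Delta(M_i)$ under which payments are integrable and no bidder has a deviation with a well-defined and higher expected payoff. By \eqref{ps}, the expected revenue $\Rev$ in any equilibrium satisfies
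\begin{equation}\label{bound}
\Rev\le IJ.
\end{equation}

The \textit{expected regret} is $\E[b(v)]-\Rev$, where $b(v)=\sum_jb^j(v^j)$ and each $b^j:V^j\to\mathbb R_+$ is continuous. The choice $b^j(v^j)=\max_{q\in X^j}\sum_iv_i^j\cdot q_i$ gives regret relative to the full surplus. The choice $b=0$ gives the maxmin revenue problem. The \textit{regret cap} $GER(\M)$ is the supremum of expected regret over consistent environments and their equilibria.

A mechanism should not earn a low cap by having no equilibria. I therefore call it \textit{admissible} if it is continuous or has an equilibrium in every consistent environment. The \textit{minimax regret} is
\[
R^*=\inf\{GER(\M):\M\text{ is admissible}\}.
\]
I write $R^{j*}(\pi^j)$ for the minimax regret when category $j$ is sold alone and its distribution is known to be $\pi^j$.

\section{Methodology}\label{method}

For each integer $K\ge1$, I define an auxiliary zero-sum game with value $R_K$. The designer's strategies in this game yield separate mechanisms whose caps are at most $R_K$, up to an arbitrarily small error. Nature's optimal strategy yields an environment in which every mechanism has expected regret at least $R_K-\epsilon_K$, where
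\[
\epsilon_K=\frac{2I^2J}{K+1}.
\]
Letting $K$ grow gives an approximate saddle point whose mechanism is separate.

Put $\beta=K/(K+1)$ and fix an integer $N\ge2$ with $\beta^{N-1}\le(K+1)^{-2}$. A \textit{clock} is a random variable on $\{0,\dots,N\}$ that is at least $k$ with probability $\beta^k$. Its probabilities $\omega_k$ satisfy
\begin{equation}\label{clock}
(K+1)\omega_k=\beta^k\quad\text{and}\quad K\omega_k=\beta^{k+1}\quad(k<N),\qquad\omega_N=\beta^N.
\end{equation}
Throughout, $\tau=(\tau_1,\dots,\tau_I)$ is a vector of independent clocks. For $\ell\in\{0,\dots,N\}^I$, let $\omega_\ell=\prod_i\omega_{\ell_i}$. Let $e_i$ be the $i$th unit vector and $\mathbf e=\sum_ie_i$.

I use three standard results.
\begin{enumerate}
\item[(F1)] \citep{fan} Let $\mathcal D$ be a compact convex subset of a Hausdorff topological vector space, and let $\mathcal Y$ be convex. If $f:\mathcal D\times\mathcal Y\to\mathbb R$ is affine in each argument and continuous in the first, then $\inf_{\mathcal Y}\max_{\mathcal D}f=\max_{\mathcal D}\inf_{\mathcal Y}f$.
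\item[(F2)] \citep{mw} Call a distribution \textit{absolutely continuous across bidders} if it has a density with respect to a product of probability measures, one for each bidder. Equivalently, it has a density with respect to the product of its own marginals. A continuous mechanism has an equilibrium in every environment whose prior has this property.
\item[(F3)] \citep{strassen} Two distributions $a,a'$ on finite sets have a coupling supported on a given set of allowed pairs if $a(A)+a'(A')\le1$ whenever $A\times A'$ contains no allowed pair.
\end{enumerate}

\section{Main Result}\label{main}

I define the separate auctions in Section \ref{mech} and the worst-case environment in Section \ref{dist}. The theorems are stated in Section \ref{state} and proved in Sections \ref{proof1} and \ref{proof2}.

\subsection{Separate History Auction}\label{mech}

Fix a category and drop its superscript, so that $V_i$ stands for $V_i^j$. A \textit{history} $h_i$ is a list of at most $N$ elements of $V_i$, possibly empty, and $|h_i|$ is its length. The set $H_i$ of histories is a finite disjoint union of compact spaces. Let $H=\times_iH_i$. A \textit{rule} consists of continuous functions
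\[
x:H\to X,\qquad p_i:H\times V_{-i}\to\mathbb R,\qquad\text{with }p_i=0\text{ whenever }h_i\text{ is empty}.
\]
A rule and a number $\eta\in(0,1)$ define a \textit{history auction}. Each bidder submits a history $h_i$ and a report $r_i\in V_i$.
\begin{itemize}
\item With probability $1-\eta$, the allocation is $x(h)$ and bidder $i$ pays $p_i(h,r_{-i})$.
\item With probability $\eta$, the designer runs a \textit{price test}. She draws a bidder $i$, a bundle $B$ and a price in $[0,1]$, uniformly and independently. She sells $B$ to $i$ at this price if the price is at most $r_i(B)$.\footnote{This is the procedure of \citet{bdm}. Running such a test with small probability to create strict incentives follows \citet{am}.}
\end{itemize}
The auction is continuous. The empty history together with the report $\underline v_i$ secures participation. A \textit{separate history auction} runs one history auction for each category.

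Let $u_i(h,v)=v_i\cdot x_i(h)-p_i(h,v_{-i})$. Given $(h,v)$, let $h^{+i}$ be $h$ with $v_i$ appended to $h_i$. Define
\begin{equation}\label{gamma}
\Gamma(h,v)=\sum_i\Big\{p_i(h,v_{-i})+K\,\one_{|h_i|<N}\big[u_i(h^{+i},v)-u_i(h,v)\big]\Big\}.
\end{equation}
This is revenue plus $K$ times the bidders' gains from appending their true values. It is continuous in $(h,v)$ and linear in the rule.

Now restore the superscripts. Let $\mathcal D$ be the set of tuples $(\mu^j)\in\times_j\Delta(H^j\times V^j)$ whose marginals on $V^1,\dots,V^J$ form an element of $\C$. It is convex and weakly compact. Define
\begin{equation}\label{game}
R_K=\inf_{\text{rules}}\ \max_{(\mu^j)\in\mathcal D}\ \sum_j\int(b^j-\Gamma^j)\,d\mu^j
=\max_{(\mu^j)\in\mathcal D}\ \sum_j\ \inf_{(x^j,p^j)}\int(b^j-\Gamma^j)\,d\mu^j.
\end{equation}
The two expressions agree by (F1).

\subsection{Joint Distribution}\label{dist}

Fix a maximizer $(\mu^j)$ on the right of \eqref{game}. An \textit{array} for category $j$ is a family of $V_i^j$-valued random variables $Y_i^j(k)$, for $1\le i\le I$ and $0\le k\le N$, with any joint distribution.

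\begin{lemma}\label{l1}
The number $R_K$ is finite. For each $j$ there is an array $Y^j$, independent of $\tau$, such that $\mu^j$ is the distribution of
\begin{equation}\label{rep}
h_i^j=\big(Y_i^j(0),\dots,Y_i^j(\tau_i-1)\big),\qquad v_i^j=Y_i^j(\tau_i),\qquad i=1,\dots,I.
\end{equation}
\end{lemma}

\begin{proof}
The zero rule gives $R_K\le\max b$. For a lower bound, take $(\pi^j)\in\C$, draw $v^j\sim\pi^j$ independently of $\tau$, and let $h_i^j$ consist of $\tau_i$ copies of $v_i^j$. Write $P_k=\E[p_i^j\mid\tau_i=k]$. By \eqref{clock}, the terms containing $p_i^j$ contribute
\[
\sum_{k\le N}\beta^kP_k-\sum_{k<N}\beta^{k+1}P_{k+1}=P_0=0
\]
to $\E[\Gamma^j]$. The other terms sum to at most $KI$. Hence $R_K\ge-KIJ$.

Now consider the maximizer, fix $j$, and drop the superscript. The payment functions range over a vector space and the infimum in \eqref{game} is finite. Their contribution to $\int\Gamma\,d\mu$ must therefore vanish:
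\begin{equation}\label{balance}
\int(1+K\one_{|h_i|<N})\,p_i(h,v_{-i})\,d\mu=K\int\one_{|h_i|<N}\,p_i(h^{+i},v_{-i})\,d\mu
\end{equation}
for every continuous $p_i$ that is zero when $h_i$ is empty.

Let $g_i$ be $h_i$ followed by $v_i$. Let $\mu_\ell$ be the restriction of $\mu$ to histories with lengths $\ell$, viewed as a measure on $g\in\times_i(V_i)^{\ell_i+1}$. For $\ell_i<N$, apply \eqref{balance} to functions $p_i$ supported on the lengths $\ell+e_i$. It says that deleting the last entry of $g_i$ maps $\mu_{\ell+e_i}$ to
\[
\frac{K}{1+K\one_{\ell_i+1<N}}\,\mu_\ell=\frac{\omega_{\ell+e_i}}{\omega_\ell}\,\mu_\ell.
\]
Comparing total masses shows that $\mu_\ell$ has mass $\omega_\ell$. The probability measures $\mu_\ell/\omega_\ell$ are thus mapped to one another by deleting last entries. Let $Y$ have the distribution $\mu_\ell/\omega_\ell$ for $\ell=(N,\dots,N)$. Then \eqref{rep} has distribution $\mu$.
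\end{proof}

The environment $\mathcal E_K$ is built in three steps.

\medskip
\noindent\textit{\textbf{Step 1: Independent Arrays.}} Draw the arrays $Y^1,\dots,Y^J$ of Lemma \ref{l1} independently of one another. Write $Y_i(k)=(Y_i^j(k))_j\in V_i$.

\noindent\textit{\textbf{Step 2: Common Clocks.}} Draw $\tau$ independently of the arrays. Bidder $i$'s clock $\tau_i$ applies to all categories.

\noindent\textit{\textbf{Step 3: Values and Signals.}} Set $v_i=Y_i(\tau_i)$ and $s_i=(Y_i(0),\dots,Y_i(\tau_i-1))$.
\medskip

Let $\pi_K$ be the resulting distribution of values. It is consistent by Lemma \ref{l1}.

I also need coarse versions of $\mathcal E_K$. For $\gamma>0$, partition each $V_i^j$ into finitely many Borel \textit{cells} of diameter at most $\gamma$. In a \textit{$\gamma$-blurring} of $\mathcal E_K$, the signal $s_i$ lists the cells containing $Y_i^j(k)$ for all $j$ and all $k\le\tau_i$. Given $s_i$, the value $v_i$ is drawn independently of everything else. Its distribution depends only on $s_i$ and is concentrated on the product of the cells listed for $k=\tau_i$. In particular, $v_i$ is within $\gamma$ of $Y_i(\tau_i)$. A blurring need not be consistent.

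\subsection{Formal Statement: Theorems \ref{t1} and \ref{t2}}\label{state}

\begin{theorem}\label{t1}
For any knowledge $\C$ and any $\varepsilon>0$, the following hold.
\begin{enumerate}
\item[(i)] Some finite separate mechanism has regret cap at most $R^*+\varepsilon$.
\item[(ii)] In some consistent environment, every equilibrium of every mechanism has expected regret at least $R^*-\varepsilon$.
\end{enumerate}
Moreover,
\begin{equation}\label{additive}
R^*=\sup_{(\pi^j)\in\C}\ \sum_jR^{j*}(\pi^j).
\end{equation}
In particular, if $\C=\times_j\C^j$, then $R^*$ is the sum of the minimax regrets of the $J$ single-category problems.
\end{theorem}

The second theorem removes the signals. It needs the designer to be unable to rule out a little independent noise in values. Given cells of diameter at most $\gamma$, choose a distribution $\nu_{i,c}^j$ on each cell $c$ of $V_i^j$, atomless for $j=1,2$. Draw $v^j\sim\pi^j$, and then redraw each $v_i^j$ independently from the distribution on its cell. I call the resulting tuple of distributions $(\hat\pi^j)$ a \textit{$\gamma$-histogram} of $(\pi^j)$.

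\begin{definition}
The knowledge $\C$ is \textit{diffuse} if, for every $(\pi^j)\in\C$ and $\gamma\in(0,1)$, there are a $\gamma$-histogram $(\hat\pi^j)$ of $(\pi^j)$ and a tuple $(\tilde\pi^j)\in\C$ such that each $\tilde\pi^j$ is absolutely continuous across bidders and satisfies $\tilde\pi^j\ge(1-\gamma)\hat\pi^j$.
\end{definition}

Proposition \ref{p3} verifies this property in the three leading examples.

\begin{theorem}\label{t2}
Suppose that $J\ge2$ and $\C$ is diffuse. For any $\varepsilon>0$, there is a consistent prior $\pi$, absolutely continuous across bidders, with the following property. When bidders observe only their own values, every equilibrium of every mechanism has expected regret at least $R^*-\varepsilon$ under $\pi$.
\end{theorem}

Suppose, then, that only plain environments are considered. Consider the mechanisms that have an equilibrium under every consistent prior that is absolutely continuous across bidders. By (F2), they include all continuous mechanisms. Under the hypotheses of Theorem \ref{t2}, the minimax regret in this class is still $R^*$, and finite separate mechanisms still approach it.

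\subsection{Proof of Theorem \ref{t1}}\label{proof1}

\subsubsection{Upper Bound on Regret for Separate History Auctions}

\begin{proposition}\label{p1}
For every $\varepsilon>0$, some separate history auction has regret cap at most $R_K+\varepsilon$.
\end{proposition}

\begin{proof}
Fix a separate history auction, a consistent environment and an equilibrium. The report $r_i^j$ affects bidder $i$'s own payoff only through the price test. His payoff from the test is a positive multiple of
\[
\sum_B\big[v_i^j(B)\,r_i^j(B)-\tfrac12r_i^j(B)^2\big],
\]
which is uniquely maximized at $r_i^j=v_i^j$. Thus all reports are truthful almost surely.

Bidder $i$ can change his history in auction $j$ and leave his other messages unchanged. Appending $v_i^j$ whenever $|h_i^j|<N$ is not profitable. By \eqref{gamma}, this gives $\E[\Gamma^j]\le\E[\sum_ip_i^j]$. Switching to the empty history is not profitable either, so $\E[p_i^j]\le1$. The price test raises nonnegative revenue. Hence the expected revenue from auction $j$ is at least
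\[
(1-\eta)\,\E\Big[\sum_ip_i^j\Big]\ge\E[\Gamma^j]-\eta I.
\]
The equilibrium distributions of $(h^j,v^j)$ form an element of $\mathcal D$. It remains to choose rules that nearly attain the first infimum in \eqref{game}, and to take $\eta$ small.
\end{proof}

\subsubsection{Lower Bound on Regret for $\mathcal E_K$}

\begin{proposition}\label{p2}
In $\mathcal E_K$, every equilibrium of every mechanism satisfies
\[
\Rev\le\int b\,d\pi_K-R_K+\epsilon_K.
\]
In any $\gamma$-blurring of $\mathcal E_K$, the same holds with $2(K+1)IJ\gamma$ added to the right side.
\end{proposition}

\begin{proof}
I treat both cases at once, with $\gamma=0$ for $\mathcal E_K$. Fix a mechanism and an equilibrium. Let $Q(\ell)=(Q_i^j(\ell))$ and $T_i(\ell)$ be the expected allocation and payment conditional on the arrays and on $\tau=\ell$. They depend on the arrays only through the entries $Y_i(k)$ with $k\le\ell_i$, for $i=1,\dots,I$. Each $T_i(\ell)$ is integrable because $\omega_\ell>0$.

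\medskip
\noindent\textit{Step 1: Revenue is bounded by virtual surplus.} Fix $i$ and put
\[
A_k=\E[Y_i(k)\cdot Q_i(k,\tau_{-i})],\qquad
A_k^+=\E[Y_i(k+1)\cdot Q_i(k,\tau_{-i})],\qquad
P_k=\E[T_i(k,\tau_{-i})],
\]
where the inner products run over all categories. A bidder knows his own clock. If it is $0$, he can send the secure message. If it is $k\ge1$, he can discard the last entry and play as he would have with clock $k-1$; in a blurring, he draws a fictitious value to do so. Conditional on the arrays and on $\tau=\ell$, this deviation yields $Q(\ell-e_i)$ and $T_i(\ell-e_i)$. Evaluating an allocation at $Y_i(k)$ instead of $v_i$ changes a payoff by at most $J\gamma$. Since the clocks are independent of one another and of the arrays,
\[
A_0-P_0\ge-2J\gamma,\qquad A_k-P_k\ge A_{k-1}^+-P_{k-1}-2J\gamma\quad(1\le k\le N).
\]
Multiply the $k$th inequality by $\beta^k$ and add. By \eqref{clock} and $\sum_k\beta^k\le K+1$,
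\[
\sum_k\omega_kP_k\le\sum_{k<N}\omega_k\big[(K+1)A_k-KA_k^+\big]+\omega_NA_N+2(K+1)J\gamma.
\]
Define the \textit{virtual value}
\[
\phi_i^j=Y_i^j(\tau_i)-K\,\one_{\tau_i<N}\big[Y_i^j(\tau_i+1)-Y_i^j(\tau_i)\big].
\]
Summing over bidders gives
\begin{equation}\label{virtual}
\Rev\le\sum_j\E\Big[\sum_i\phi_i^j\cdot Q_i^j(\tau)\Big]+2(K+1)IJ\gamma.
\end{equation}

\noindent\textit{Step 2: The other categories average out.} Let $\bar Q^j(\ell)=\E[Q^j(\ell)\mid Y^j]$. The arrays are independent, so this is obtained by integrating the other arrays against their unconditional distribution. Hence $\bar Q^j(\ell)$ is an $X^j$-valued Borel function of the lists $(Y_i^j(0),\dots,Y_i^j(\ell_i))$, $i=1,\dots,I$, alone. Since $\phi_i^j$ depends only on $Y^j$ and $\tau$, the $j$th expectation in \eqref{virtual} equals $\E[\Phi^j]$, where
\[
\Phi^j=\sum_i\phi_i^j\cdot\bar Q_i^j(\tau),\qquad|\Phi^j|\le I(K+1).
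\]

\noindent\textit{Step 3: The averaged allocation is available to a history auction.} For $\ell\in\{0,\dots,N-2\}^I$, define $x^j$ on histories with lengths $\ell+\mathbf e$ to be the function $\bar Q^j(\ell)$. Set $x^j=0$ on all other histories, and set $p^j=0$.

Compute $\int\Gamma^j\,d\mu^j$ from \eqref{gamma} and \eqref{rep}. The vector $\bar Q_i^j(\ell)$ appears twice. When $\tau=\ell+\mathbf e-e_i$, which has probability $\beta^{I-1}\omega_\ell$, it is multiplied by $KY_i^j(\ell_i)$. When $\tau=\ell+\mathbf e$, which has probability $\beta^I\omega_\ell$, it is multiplied by $-KY_i^j(\ell_i+1)$. As $K=\beta(K+1)$, its total coefficient is
\[
\beta^I\omega_\ell\big[(K+1)Y_i^j(\ell_i)-KY_i^j(\ell_i+1)\big].
\]
The event that some clock exceeds $N-2$ has probability at most $I\beta^{N-1}\le I/(K+1)^2$. Therefore
\begin{equation}\label{shift}
\int\Gamma^j\,d\mu^j=\beta^I\,\E\big[\Phi^j\,\one_{\max_i\tau_i\le N-2}\big]\ge\beta^I\,\E[\Phi^j]-\frac{I^2}{K+1}.
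\end{equation}

Because $(\mu^j)$ is a maximizer in \eqref{game}, all rules satisfy
\begin{equation}\label{dual}
\sum_j\int\Gamma^j\,d\mu^j\le\int b\,d\pi_K-R_K.
\end{equation}
The function $x^j$ just defined is only Borel, but \eqref{dual} applies to it as well. Indeed, $x^j$ enters through integrals of bounded weight against finitely many finite measures on $H^j$. Continuous functions are dense in $L^1$ of the sum of these measures, and composing with the nearest-point projection makes them $X^j$-valued.

Multiply \eqref{virtual} by $\beta^I$ and apply \eqref{shift} and \eqref{dual}:
\[
\beta^I\,\Rev\le\int b\,d\pi_K-R_K+\frac{I^2J}{K+1}+2(K+1)IJ\gamma.
\]
By \eqref{bound}, $(1-\beta^I)\Rev\le I^2J/(K+1)$. Adding the last two inequalities proves the proposition.
\end{proof}

\subsubsection{Matching the Bounds}

\begin{lemma}\label{l2}
Let $\M$ be continuous. For each $i$, let $M_i(1)\subseteq M_i(2)\subseteq\cdots$ be closed sets whose union is dense in $M_i$. Let $\rho_n\in\Delta(V\times M)$ be the distribution of values and messages in some equilibrium, in some environment, when messages are restricted to the sets $M_i(n)$. Then any weak limit point $\rho$ of $(\rho_n)$ arises from an equilibrium of $\M$ in some environment.
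\end{lemma}

\begin{proof}
Take $m_i'\in\bigcup_nM_i(n)$ and a continuous $f:V_i\times M_i\to[0,1]$. For large $n$, bidder $i$ may switch from $m_i$ to $m_i'$ with probability $f(v_i,m_i)$. Hence
\[
\int f(v_i,m_i)\big[U_i(v_i,m)-U_i(v_i,(m_i',m_{-i}))\big]\,d\rho_n\ge0,
\]
and the inequality passes to $\rho$. So under $\rho$, conditional on $(v_i,m_i)$, the message $m_i$ is almost surely at least as good as $m_i'$. A countable dense set of messages $m_i'$ and continuity show that $m_i$ is almost surely a best response. In the environment with $S=M$ and prior $\rho$, sending one's signal is an equilibrium.
\end{proof}

I claim that
\begin{equation}\label{sandwich}
R_K-\epsilon_K\le R^*\le R_K.
\end{equation}
The second inequality follows from Proposition \ref{p1}. For the first, let $\M$ be admissible. If it has an equilibrium in $\mathcal E_K$, apply Proposition \ref{p2}. Otherwise $\M$ is continuous. Take $\gamma$-blurrings with $\gamma\to0$ in which $v_i$ is a function of $s_i$. They are finite environments, so $\M$ has an equilibrium in each by (F2). Their value distributions converge weakly to $\pi_K$. Lemma \ref{l2}, with $M_i(n)=M_i$, and Proposition \ref{p2} give an equilibrium with value distribution $\pi_K$ and expected regret at least $R_K-\epsilon_K$. This proves \eqref{sandwich}.

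Part (ii) of Theorem \ref{t1} follows from Proposition \ref{p2} and \eqref{sandwich} with $K$ large.

For part (i), Proposition \ref{p1} and \eqref{sandwich} give a separate history auction with cap below $R^*+\varepsilon$. Restrict each $M_i^j$ to increasing finite sets that contain the secure message and have dense union. The restricted mechanisms are finite and separate. Suppose that all their caps exceed $R^*+\varepsilon$. Then Lemma \ref{l2} gives an equilibrium of the unrestricted auction with expected regret at least $R^*+\varepsilon$. Its environment is consistent because $\C$ is closed. This is a contradiction.

Finally, let $R_K^j(\pi^j)$ be the value \eqref{game} for category $j$ alone with known distribution $\pi^j$. The right side of \eqref{game} shows that $R_K=\max_{(\pi^j)\in\C}\sum_jR_K^j(\pi^j)$. By \eqref{sandwich} for one category, $R_K^j(\pi^j)\to R^{j*}(\pi^j)$ uniformly in $\pi^j$. This proves \eqref{additive}. The statement about products follows by also applying \eqref{additive} to each $\C^j$. \qed

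\subsection{Proof of Theorem \ref{t2}}\label{proof2}

Fix $K$ and $\gamma\in(0,1/4)$. Apply diffuseness to the marginals of $\pi_K$. This gives cells, distributions $\nu_{i,c}^j$, a histogram $(\hat\pi^j)$ and a tuple $(\tilde\pi^j)\in\C$. Write $\tilde\pi^j=(1-\gamma)\hat\pi^j+\gamma\zeta^j$, where $\zeta^j$ is a probability measure. Then
\begin{equation}\label{split}
\tilde\pi^j=(1-4\gamma)\hat\pi^j+4\gamma\alpha^j,\qquad\text{where }\alpha^j=\tfrac34\hat\pi^j+\tfrac14\zeta^j.
\end{equation}
I couple the $\hat\pi^j$ so that values reveal the signals of a blurring. I then couple the $\alpha^j$ so that every bidder can tell the two parts apart.

\medskip
\noindent\textit{Step 1: Codes.} In a blurring with these cells, each bidder has finitely many signals. Label each bidder's signals by distinct elements of $\{1,\dots,L\}$, and let $D=4IL$. For $j=1,2$, the distributions $\nu_{i,c}^j$ are atomless. Hence there is a Borel \textit{digit} $d_i^j:V_i^j\to\mathbb Z/D\mathbb Z$ that is uniformly distributed under every $\nu_{i,c}^j$. Bidder $i$'s \textit{code} is
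\[
\kappa_i(v_i)=d_i^1(v_i^1)+d_i^2(v_i^2)\pmod D.
\]
Call a code \textit{valid} if it lies in $\{1,\dots,L\}$.

\medskip
\noindent\textit{Step 2: The main part.} Consider the following $\gamma$-blurring. Given a signal $s_i$ with last cells $(c^j)_j$, draw $v_i$ from $\bigotimes_j\nu_{i,c^j}^j$ conditioned on $\kappa_i(v_i)$ being the label of $s_i$. Let $\pi'$ be the distribution of values.

Under the product measure the two digits are independent and uniform, so their sum is independent of each single $v_i^j$. This is the one-time pad \citep{shannon}. The conditioning therefore leaves the distribution of each $v_i^j$ unchanged. The draws are independent across bidders given the signals, so the $j$th marginal of $\pi'$ is $\hat\pi^j$.

Under $\pi'$ every code is valid, and $v_i$ reveals $s_i$. Thus the plain environment with prior $\pi'$ is the same game as the blurring. By Proposition \ref{p2}, each of its equilibria has expected regret at least
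\[
R_K-\epsilon_K-2(K+1)IJ\gamma-\mathrm{osc}(\gamma),
\]
where $\mathrm{osc}$ is the modulus of continuity of $b$.

\medskip
\noindent\textit{Step 3: The remainder.} For $j=1,2$, let $a^j$ be the distribution of the digit vector $(d_i^j)_i$ under $\alpha^j$. Under $\hat\pi^j$ this vector has the uniform distribution $\lambda$ on $(\mathbb Z/D\mathbb Z)^I$. Hence $a^j(A)\le\frac34\lambda(A)+\frac14$ for every set $A$.

Allow a pair of digit vectors if it gives every bidder an invalid code. For a fixed vector, the partners that are not allowed have $\lambda$-measure at most $IL/D=1/4$. So if $A\times A'$ is nonempty and contains no allowed pair, both sets have $\lambda$-measure at most $1/4$, and $a^1(A)+a^2(A')\le7/8$. If either set is empty, the sum is at most $1$. By (F3), $a^1$ and $a^2$ have a coupling supported on allowed pairs.

Draw the digits from this coupling. Then independently draw $v^1$ and $v^2$ from $\alpha^1$ and $\alpha^2$ conditional on their digits, and draw $v^j\sim\alpha^j$ for $j\ge3$. The resulting distribution $\pi''$ has marginals $\alpha^j$, and under it every code is invalid.

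\medskip
\noindent\textit{Step 4: The prior.} Let $\pi=(1-4\gamma)\pi'+4\gamma\pi''$. By \eqref{split}, its marginals are $(\tilde\pi^j)$, so it is consistent. Both parts have densities with respect to $\bigotimes_j\tilde\pi^j$. Hence $\pi$ is absolutely continuous across bidders.

Each bidder learns from his own code which part was drawn. He can therefore deviate in one part without changing his play in the other. It follows that an equilibrium under $\pi$ is an equilibrium under $\pi'$ and under $\pi''$. By Step 2 and \eqref{bound}, its expected regret is at least
\[
(1-4\gamma)\big[R_K-\epsilon_K-2(K+1)IJ\gamma-\mathrm{osc}(\gamma)\big]-4\gamma IJ.
\]
Since $R_K\ge R^*$, it suffices to choose $K$ large and then $\gamma$ small. \qed

\section{Special Cases}\label{special}

\subsection{Known Distributions and Known Moments}

\begin{proposition}\label{p3}
The examples of Section \ref{model} are diffuse under the following conditions.
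\begin{enumerate}
\item[(a)] Each $\pi^j$ has a positive continuous density on $V^j$.
\item[(b)] Each $F_i^j$ is atomless.
\item[(c)] Either $n=0$, or $Z$ meets the interior of $\mathcal Z=\mathrm{conv}\{\sum_jf^j(v^j):v\in V\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Use the cells of a rectangular grid with mesh at most $\gamma$.

(a) Take uniform distributions on the cells. The density of $\hat\pi^j$ is the cell average of the density of $\pi^j$, so it converges uniformly to that density as the grid is refined. For a fine grid, $\pi^j\ge(1-\gamma)\hat\pi^j$. Take $\tilde\pi^j=\pi^j$.

(b) Let $\nu_{i,c}^j$ be $F_i^j$ conditioned on $c$, or uniform if $F_i^j(c)=0$. Then $\hat\pi^j$ has marginals $F_i^j$ and has a density with respect to $\bigotimes_iF_i^j$. Take $\tilde\pi^j=\hat\pi^j$.

(c) Take uniform distributions on the cells. If $n=0$, take $\tilde\pi^j=\hat\pi^j$. Otherwise let $z\in Z$ and $\hat z$ be the moment vectors of $(\pi^j)$ and $(\hat\pi^j)$, and let $z_0\in Z$ be interior to $\mathcal Z$. For a fine grid, $z_0+\frac{1-\gamma}{\gamma}(z-\hat z)\in\mathcal Z$. This point is then the moment vector of a finitely supported $\zeta\in\Delta(V)$. Take $\tilde\pi^j=(1-\gamma)\hat\pi^j+\gamma\zeta^j$. Its moment vector is $(1-\gamma)z+\gamma z_0\in Z$. It is absolutely continuous across bidders, since one can add finitely many atoms to Lebesgue measure for each bidder.
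\end{proof}

In all three cases, separate auctions approach the optimum whether or not bidders can have additional information. Case (a) with $b=0$ is Carroll's problem with many correlated bidders.

\begin{remark}
Suppose that each category is one good with values in $[0,1]$ and that $b$ is the full surplus. If a single good is sold in a known plain environment, correlation may allow the designer to extract almost all of the surplus \citep{cm,mr}. With two or more goods and unknown dependence across them, she cannot guarantee this in case (a). Let $c^j>0$ be the minimum of the density of $\pi^j$. Then $\pi^j$ is a mixture with weight $c^j$ on independent uniform values. Let a public signal announce this component; finite mechanisms have equilibria in this environment by (F2). On the uniform component, \citet{myerson} bounds regret below by
\[
\E\big[\max_iv_i^j-(2\max_iv_i^j-1)^+\big]=\frac{1-2^{-I}}{I+1}.
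\]
On the other component regret is nonnegative by \eqref{ps}. Theorem \ref{t1} gives $R^*\ge\sum_jc^j(1-2^{-I})/(I+1)$, and by Theorem \ref{t2} this loss arises in plain environments too.
\end{remark}

\subsection{Simple Separate Auctions}

By a \textit{dominant-strategy mechanism} I mean a direct mechanism with bounded payments in which truthful reporting is dominant and ex post individually rational. Reporting the lowest value secures participation in such a mechanism. In the next result, the sets $\C^j$ need not be convex or closed.

\begin{corollary}\label{c1}
Let $\C=\times_j\C^j$. Suppose that for each $j$ there are a number $\bar R^j$, a dominant-strategy mechanism $\M^j$ for category $j$, and a distribution $\pi^j\in\C^j$ that is absolutely continuous across bidders, such that:
\begin{enumerate}
\item[(1)] truthful play of $\M^j$ has expected regret at most $\bar R^j$ under every distribution in $\C^j$;
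\item[(2)] in the plain environment $\pi^j$, every equilibrium of every mechanism for category $j$ has expected regret at least $\bar R^j$.
\end{enumerate}
Then the minimax regret is $\sum_j\bar R^j$. Running the mechanisms $\M^j$ separately attains it under truthful play.
\end{corollary}

\begin{proof}
Finite mechanisms have equilibria under $\pi^j$ by (F2). So condition (2) and Theorem \ref{t1}(i) give $R^{j*}(\pi^j)\ge\bar R^j$. Apply \eqref{additive} to the knowledge $\{(\pi^j)\}\subseteq\C$. It shows that every admissible mechanism has cap at least $\sum_j\bar R^j$. By condition (1), separate truthful play achieves this bound. To cover all equilibria, replace each $\M^j$ by the price test with probability $\eta$. Truthful reporting becomes strictly dominant, so the mechanism is admissible and its cap is at most $\sum_j\bar R^j+\eta IJ$.
\end{proof}

The hypotheses hold for a single good in each of the following cases.
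\begin{itemize}
\item The bidders' values are independent with known positive continuous densities, and $\M^j$ is the optimal auction of \citet{myerson}. For $I=1$, this gives Carroll's separate monopoly prices.
\item Only upper bounds are known, $b^j$ is the full surplus, and $\M^j$ is the second-price auction with random reserves of \citet{zhang}.
\item The values are i.i.d.\ on $[0,1]$ with a known expected maximum, $b^j=0$, and $\M^j$ is the second-price auction with a random reserve of \citet[Theorem 1]{bctyz}.
\end{itemize}
The designer may have a different kind of knowledge for each good.

\section{Discussion}\label{disc}

\subsection{Solution Concept}

The upper bound and the lower bound both apply to every equilibrium, so the conclusion does not rest on pessimistic equilibrium selection. It does rest on the class of mechanisms. As in \citet{zhang} and \citet{bd21}, a bidder can always protect himself from losses, but he may choose to accept bets. Lemma \ref{l1} uses this freedom: unrestricted payments are what force the clocks to have the same distribution in every category. Outside the cases of Corollary \ref{c1}, I make no claim about a designer who is confined to dominant strategies or to ex post participation.

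\subsection{Other Objectives}

The theorem also covers the worst-case ratio of expected revenue to expected full surplus, provided that the latter is bounded away from zero on $\C$. A mechanism guarantees a ratio $\lambda\ge0$ exactly when its cap is nonpositive for the benchmark equal to $\lambda$ times the full surplus. By Theorem \ref{t1}(i), finite separate mechanisms then guarantee ratios arbitrarily close to $\lambda$.

\section{Concluding Remarks}\label{concl}

When knowledge is closed, convex and silent about dependence across goods, linking the sales cannot improve the designer's guarantee. This holds for any number of bidders and any correlation among them. A worst-case argument for linking must therefore come from outside the model, for example from knowledge of that dependence or from values that are not additive. I have not shown that a separate mechanism always attains the infimum exactly. It also remains to find further forms of knowledge for which the single-good problem has a simple solution. Each such solution now extends to any number of goods.

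\appendix
\section{Interdependent Values and General Outcomes}

Separation does not depend on private values or on the auction setting. For each $j$, let $\Theta^j$ be a finite set of states and $\mathcal A^j$ a finite set of outcomes. Bidder $i$'s payoff is $\sum_ju_i^j(a^j,\theta^j)-t_i$. The designer's payoff is $\sum_jw^j(a^j,\theta^j)+\sum_it_i$. The functions $u_i^j$ and $w^j$ are arbitrary and are extended linearly to lotteries. Bidder $i$ observes $y_i=(y_i^j(\theta^j))_j$, where the maps $y_i^j$ are given, and possibly an additional signal. This covers common values, externalities, production costs and public goods.

A prior on $\Theta=\times_j\Theta^j$ is consistent if its marginals lie in a nonempty closed convex set $\C\subseteq\times_j\Delta(\Theta^j)$. Mechanisms are finite. Participation security requires a message $0$ that gives a nonnegative payoff for all $\theta\in\Theta$ and all $m_{-i}$. The \textit{guarantee} $G(\M)$ is the infimum of the designer's expected payoff over consistent priors, finite signal structures and equilibria.

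\begin{theorem}\label{t3}
For every finite mechanism $\M$ and every $\varepsilon>0$, there is a finite separate mechanism $\M'$ with $G(\M')\ge G(\M)-\varepsilon$.
\end{theorem}

\begin{proof}
\textit{Step 1: Deviations that certify the guarantee.} Let $W(\theta,m)$ and $U_i(\theta,m)$ be the payoffs of the designer and of bidder $i$ in $\M$. Let $\mathcal P$ be the compact convex set of distributions on $\Theta\times M$ with a consistent marginal on $\Theta$. For a Markov kernel $\alpha_i(m_i'\mid m_i,y_i)$, put
\[
\Delta_i(\theta,m)=\sum_{m_i'}\alpha_i(m_i'\mid m_i,y_i)\,U_i(\theta,(m_i',m_{-i}))-U_i(\theta,m).
\]
The function $\psi(\rho)=\max_\alpha\int\sum_i\Delta_i\,d\rho$ is continuous and nonnegative on $\mathcal P$. It vanishes exactly at equilibrium distributions; for the less obvious direction, use the messages as signals. By compactness, $\min_{\mathcal P}[\int W\,d\rho+K\psi(\rho)]$ tends to $G(\M)$ as $K\to\infty$. By (F1), there are an integer $K\ge1$ and kernels $\alpha$ such that
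\begin{equation}\label{cert}
\int\Big(W+K\sum_i\Delta_i\Big)d\rho\ge G(\M)-\varepsilon/3\qquad\text{for all }\rho\in\mathcal P.
\end{equation}
Define clocks as in Section \ref{method}, with $N$ so large that $2KI\beta^N\max_{i,\theta,m}|U_i(\theta,m)|\le\varepsilon/3$.

\medskip
\noindent\textit{Step 2: Separate history mechanisms.} In problem $j$, a message $h_i^j$ is a list of at most $N$ possible observations $y_i^j$. A rule specifies $x^j(h^j)\in\Delta(\mathcal A^j)$ and payments $p_i^j(h^j)$, subject to
\[
p_i^j(h^j)\le\min_{\theta^j}u_i^j(x^j(h^j),\theta^j)\qquad\text{whenever }h_i^j\text{ is empty}.
\]
The rules form a convex set, and each satisfies participation security. Dropping the superscript, let $\hat u_i(h,\theta)=u_i(x(h),\theta)-p_i(h)$, let $h^{+i}$ be $h$ with $y_i(\theta)$ appended to $h_i$, and define
\begin{equation}\label{gamma2}
\Gamma(h,\theta)=w(x(h),\theta)+\sum_i\Big\{p_i(h)+K\,\one_{|h_i|<N}\big[\hat u_i(h^{+i},\theta)-\hat u_i(h,\theta)\big]\Big\}.
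\end{equation}
Let
\[
\Lambda=\sup_{\text{rules}}\ \min_{(\mu^j)}\ \sum_j\int\Gamma^j\,d\mu^j=\min_{(\mu^j)}\ \sup_{\text{rules}}\ \sum_j\int\Gamma^j\,d\mu^j,
\]
where the $\mu^j$ are distributions of $(h^j,\theta^j)$ whose state marginals form an element of $\C$. Appending is unprofitable in equilibrium. So the guarantee of each separate rule is at least the corresponding inner minimum. Guarantees are bounded above by participation security, so $\Lambda$ is finite. Some finite separate mechanism therefore guarantees $\Lambda-\varepsilon/3$. It remains to show that $\Lambda\ge G(\M)-2\varepsilon/3$.

\medskip
\noindent\textit{Step 3: Common clocks.} Fix a minimizer $(\mu^j)$ in the second expression for $\Lambda$. Payments after nonempty histories are unrestricted, so their coefficients vanish. That is, if $h_i$ is $h_i'$ followed by $y$, then
\[
(1+K\one_{|h_i|<N})\,\mu^j\{h^j=h\}=K\,\mu^j\{h^j=(h_i',h_{-i}),\ y_i^j=y\}.
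\]
Summing over histories with given lengths shows, as in Lemma \ref{l1}, that the vector of lengths is distributed as $\tau$. The identity then says:
\begin{quote}
$(*)$ For $\ell_i<N$, the distribution of $(h^j)^{+i}$ given $\tau=\ell$ equals the distribution of $h^j$ given $\tau=\ell+e_i$.
\end{quote}
Draw one vector $\tau$. Given $\tau$, draw the pairs $(h^j,\theta^j)$ independently from the distributions $\mu^j(\cdot\mid\tau)$. Property $(*)$ then holds jointly for any collection of the problems. Each $h_i=(h_i^j)_j$ is a list of $\tau_i$ observation vectors.

\medskip
\noindent\textit{Step 4: Reduction and averaging.} Turn $h_i$ into a random message of $\M$ as follows. Start at the secure message and apply $\alpha_i$ once for each entry of $h_i$, in order, using that entry as the observation. Randomize independently across bidders. Let $Q^j(h)$ and $T_i(h)$ be the resulting expected outcomes and payments. Let $\Gamma$ be the expression \eqref{gamma2} for $(Q,T)$, with payoffs summed over $j$. Appending $y_i$ amounts to applying $\alpha_i$ once more, and the distribution of $(\theta,m)$ lies in $\mathcal P$. Thus \eqref{cert} and the choice of $N$ give
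\begin{equation}\label{grand}
\E[\Gamma]\ge G(\M)-2\varepsilon/3.
\end{equation}

Define $x^j(h^j)$ by averaging $Q^j(h^j,h^{-j})$ over the distribution of $h^{-j}$ given the lengths of $h^j$. Set $p_i^j(h^j)=\min_{\theta^j}u_i^j(x^j(h^j),\theta^j)$ if $h_i^j$ is empty, and $p_i^j(h^j)=0$ otherwise. These are rules in the sense of Step 2. I compare $\E[\Gamma]$ with $\sum_j\E[\Gamma^j]$.

The terms involving outcomes have equal expectations. For those evaluated at $h$, this follows from conditional independence given $\tau$. For those evaluated at $h^{+i}$, condition on $(h^j,\theta^j)$ with lengths $\ell$. By $(*)$, the appended histories of the other problems have their distribution given $\tau=\ell+e_i$. So the conditional expectation of $Q^j(h^{+i})$ is $x^j((h^j)^{+i})$.

By $(*)$ and \eqref{clock}, the terms involving bidder $i$'s payments telescope. They leave $\E[T_i\mid\tau_i=0]$ in $\E[\Gamma]$, and $\E[p_i^j\mid\tau_i=0]$ in $\E[\Gamma^j]$. When $\tau_i=0$, bidder $i$'s message in $\M$ is secure, so
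\[
T_i(h)\le\sum_j\min_{\theta^j}u_i^j(Q^j(h),\theta^j).
\]
Each minimum is concave in the lottery. Jensen's inequality gives $\E[T_i\mid\tau_i=0]\le\sum_j\E[p_i^j\mid\tau_i=0]$.

Hence $\E[\Gamma]\le\sum_j\int\Gamma^j\,d\mu^j\le\Lambda$. Together with \eqref{grand}, this completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abreu and Matsushima(1992)]{am} Abreu, D. and Matsushima, H. (1992). Virtual implementation in iteratively undominated strategies: Complete information. \textit{Econometrica}, 60:993--1008.

\bibitem[Bachrach et~al.(2026)]{bctyz} Bachrach, N., Chen, Y.-C., Talgam-Cohen, I., Yang, X., and Zhang, W. (2026). Revenue guarantee equivalence between dominant-strategy and Bayesian mechanisms. arXiv:2610.29208.

\bibitem[Becker et~al.(1964)]{bdm} Becker, G. M., DeGroot, M. H., and Marschak, J. (1964). Measuring utility by a single-response sequential method. \textit{Behavioral Science}, 9:226--232.

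\bibitem[Bergemann and Morris(2016)]{bm} Bergemann, D. and Morris, S. (2016). Bayes correlated equilibrium and the comparison of information structures in games. \textit{Theoretical Economics}, 11:487--522.

\bibitem[Bergemann and Schlag(2008)]{bs} Bergemann, D. and Schlag, K. (2008). Pricing without priors. \textit{Journal of the European Economic Association}, 6:560--569.

\bibitem[Brooks and Du(2021)]{bd21} Brooks, B. and Du, S. (2021). Optimal auction design with common values: An informationally robust approach. \textit{Econometrica}, 89:1313--1360.

\bibitem[Brooks and Du(2024a)]{bd24} Brooks, B. and Du, S. (2024a). On the structure of informationally robust optimal mechanisms. \textit{Econometrica}, 92:1391--1438.

\bibitem[Brooks and Du(2024b)]{bddual} Brooks, B. and Du, S. (2024b). Dual reductions and the first-order approach for informationally robust mechanism design. Working paper.

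\bibitem[Carroll(2017)]{carroll} Carroll, G. (2017). Robustness and separation in multidimensional screening. \textit{Econometrica}, 85:453--488.

\bibitem[Che and Zhong(2021)]{cz} Che, Y.-K. and Zhong, W. (2021). Robustly optimal mechanisms for selling multiple goods. arXiv:2105.02828.

\bibitem[Cr\'emer and McLean(1988)]{cm} Cr\'emer, J. and McLean, R. P. (1988). Full extraction of the surplus in Bayesian and dominant strategy auctions. \textit{Econometrica}, 56:1247--1257.

\bibitem[Fan(1953)]{fan} Fan, K. (1953). Minimax theorems. \textit{Proceedings of the National Academy of Sciences}, 39:42--47.

\bibitem[Gravin and Lu(2018)]{gl} Gravin, N. and Lu, P. (2018). Separation in correlation-robust monopolist problem with budget. In \textit{Proceedings of the 29th ACM-SIAM Symposium on Discrete Algorithms}.

\bibitem[Ko\c{c}yi\u{g}it et~al.(2024)]{kkr} Ko\c{c}yi\u{g}it, \c{C}., Kuhn, D., and Rujeerapaiboon, N. (2024). Regret minimization and separation in multi-bidder, multi-item auctions. \textit{INFORMS Journal on Computing}. doi:10.1287/ijoc.2022.0275. First circulated in 2020.

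\bibitem[Kolesnikov et~al.(2022)]{kstz} Kolesnikov, A. V., Sandomirskiy, F., Tsyvinski, A., and Zimin, A. P. (2022). Beckmann's approach to multi-item multi-bidder auctions. arXiv:2203.06837.

\bibitem[McAfee et~al.(1989)]{mmw} McAfee, R. P., McMillan, J., and Whinston, M. D. (1989). Multiproduct monopoly, commodity bundling, and correlation of values. \textit{Quarterly Journal of Economics}, 104:371--383.

\bibitem[McAfee and Reny(1992)]{mr} McAfee, R. P. and Reny, P. J. (1992). Correlated information and mechanism design. \textit{Econometrica}, 60:395--421.

\bibitem[Milgrom and Weber(1985)]{mw} Milgrom, P. R. and Weber, R. J. (1985). Distributional strategies for games with incomplete information. \textit{Mathematics of Operations Research}, 10:619--632.

\bibitem[Myerson(1981)]{myerson} Myerson, R. B. (1981). Optimal auction design. \textit{Mathematics of Operations Research}, 6:58--73.

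\bibitem[Myerson(1997)]{m97} Myerson, R. B. (1997). Dual reduction and elementary games. \textit{Games and Economic Behavior}, 21:183--202.

\bibitem[Shannon(1949)]{shannon} Shannon, C. E. (1949). Communication theory of secrecy systems. \textit{Bell System Technical Journal}, 28:656--715.

\bibitem[Strassen(1965)]{strassen} Strassen, V. (1965). The existence of probability measures with given marginals. \textit{Annals of Mathematical Statistics}, 36:423--439.

\bibitem[Zhang(2022)]{zhang} Zhang, W. (2022). Auctioning multiple goods without priors. arXiv:2204.13726.

\bibitem[Zhang and Zhou(2026)]{zz} Zhang, Y. and Zhou, Y. (2026). Knowledge-based mechanisms. arXiv:2609.03439.

\end{thebibliography}

\end{document}
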